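\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\An}{{\rm A}_n}
\newcommand{\e}{{\bf e}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Elementary proofs for piecewise polynomials on fans]
{Elementary proofs for piecewise polynomials\\ on nonsimplicial fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The rational equivariant Chow ring of the toric variety of a
hereditary fan $\Sigma$ is the top homology $C^0(\Sigma)$ of a cellular
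complex. Schenck bounds the support of the lower homology, describes its
largest components, and gives a criterion for $C^0(\Sigma)$ to be free. We
give short proofs of these results. An explicit annihilator, which is a
product of linear primes, replaces a case analysis of localizations, and a
depth count replaces the Cartan-Eilenberg spectral sequence. We also compute
$C^0(\Sigma)$ directly for Schenck's two families of fans of type $\An$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In \cite{p}, Payne identifies the equivariant Chow cohomology of a toric
variety $X_\Sigma$ with the ring $C^0(\Sigma)$ of piecewise polynomials on the
fan $\Sigma \subseteq \R^d$. In \cite{s}, Schenck studies this ring, with
rational coefficients, as a module over $S=\Q[x_1,\ldots,x_d]$. Following the
approach of Billera \cite{b}, he realizes it as the top homology of a complex
$\CC$, recalled in Definition~\ref{complex}, and examines the lower homology.
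The bound on the support of $H_{d-1}(\CC)$ goes back to Billera-Rose
\cite{br}, and the study of its codimension two primes to McDonald-Schenck
\cite{ms}. DiPasquale \cite{d1} later used lattice fans to describe the
localizations of more general spline complexes, and proved the stronger
statement that every associated prime of their homology is linear.

We reprove the three main theorems of \cite{s}, using only textbook facts
about cones and graded modules. The statements are Schenck's, and our
references follow the numbering of the arXiv version of \cite{s}.

\subsection{Main results}\mbox{ }
\vskip .04in
\noindent{\bf Theorem 1.} {\em Let $i \ge 1$. The support of $H_{d-i}(\CC)$
has codimension at least $i+1$, and each associated prime of codimension $i+1$
is generated by linear forms.}
\vskip .04in
\noindent The proof in \cite{s} takes the two assertions separately,
localizing at a prime and distinguishing cases according to the linear forms
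it contains. We obtain both from one identity, which shows that each generator
of $\coker \partial_{d-i+1}$ is killed by a product of linear primes of
codimension $i+1$. This identity is a global form of an observation used in
\cite{ms} and \cite{s}: if only one facet of a cone survives a localization,
then that facet becomes a boundary. The same annihilator reduces Schenck's
combinatorial description of these primes to a count of vector space
dimensions, which we carry out in Theorem~\ref{primes}.
\vskip .04in
\noindent{\bf Theorem 2.} {\em Suppose that for each $j<d$ the module
$H_j(\CC)$ vanishes or is Cohen-Macaulay of codimension $d-j+1$. Then
$C^0(\Sigma)$ is a free $S$--module.}
\vskip .04in
\noindent The proof in \cite{s}, like those of the related results in
\cite{s97} and \cite{d2}, dualizes a Cartan-Eilenberg resolution and compares
two spectral sequences. We show instead, by induction, that the $j$--cycles
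have depth at least $j$. The technique is standard, and we claim only its
application here. It underlies the acyclicity lemma of Peskine-Szpiro
\cite{ps}, and Barthel-Brasselet-Fieseler-Kaup \cite{bbfk} use a similar
induction to obtain freeness when a cellular complex on a fan is exact. Recent
arguments of this kind appear in Conca-Tsakiris \cite{ct} and, for two-term
spline complexes, in Stoltz \cite{st}.

\begin{exm}\label{exm:first}
In $\R^3$, put $v_k=4\e_k-(1,1,1)$. Let $\Sigma$ have as maximal cones the
positive octant and the three cones $\cone\{\e_k,\e_l,v_k,v_l\}$; this is the
basic example of \cite{ms} and \cite{s}. The planes spanned by the three walls
$\cone\{\e_k,v_k\}$ meet in the line $\xi$ through $(1,1,1)$, which contains
no ray of $\Sigma$. We will see in Example~\ref{exm:second} that the ideal of
$\xi$ is nevertheless associated to $H_2(\CC)$.
\end{exm}

This fan is the first member of a nonsimplicial family $P_2(\An)$, $n \ge 3$,
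defined in \S\ref{sec:four}. Write $P_1(\An)$ for the fan of $\p^n$, and
$D(\An)$ for the module over $R=\Q[y_0,\ldots,y_n]$ of vector fields tangent
to all the hyperplanes $y_k=y_l$. We regard $S=\Q[x_1,\ldots,x_n]$ as a
subring of $R$ via $x_k=y_k-y_0$.
\vskip .04in
\noindent{\bf Theorem 3.} {\em For $\Sigma$ in either family,
$C^0(\Sigma)\otimes_S R \simeq D(\An)$, and as graded $S$--modules}
\[
C^0(\Sigma) \simeq D(\An)/y_0D(\An) \simeq \bigoplus_{k=0}^n S(-k).
\]
In \cite{s} this is written $C^0(\Sigma)\simeq D(\An)$, and one coordinate is
set to zero in the course of the proof. We treat the two families together, by
noting that each cone of $P_2(\An)$ lies in a cone of $P_1(\An)$.

\section{Cellular homology and an annihilator}\label{sec:two}
Throughout, $\Sigma$ is a finite fan of pointed rational polyhedral cones in
$\R^d$, all of whose maximal cones have dimension $d$. As in \cite{s},
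$\Sigma$ is {\em hereditary}: the maximal cones containing any given cone are
connected to one another through common facets. The module $C^0(\Sigma)$
consists of the tuples $(f_\sigma)$ of elements of $S$, indexed by the maximal
cones, such that $f_\sigma$ and $f_{\sigma'}$ agree on $\sigma\cap\sigma'$.

A cone is {\em interior} if it does not lie in the boundary of the support of
$\Sigma$. Thus any cone containing an interior cone is interior. For $j\ge 1$
let $\Sigma_j^0$ be the set of interior $j$--dimensional cones, and put
$\Sigma^0_0=\emptyset$. We write $\overline{\beta}$ for the span of a cone
$\beta$, and $I_\beta \subseteq S$ for the ideal of $\overline\beta$.

\begin{defn}[\cite{s}]\label{complex}
Orient the cones of $\Sigma$. For a facet $\beta$ of $\alpha$, let
$\epsilon(\alpha,\beta)=\pm1$ be the cellular incidence number. The complex
$\CC$ is given by
\[
\CC_j=\bigoplus_{\beta\in\Sigma_j^0}(S/I_\beta)\,[\beta],
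\qquad
\partial_{j+1}[\alpha]=\sum_{\beta \in \Sigma^0_j,\ \beta\subset\alpha}
\epsilon(\alpha,\beta)[\beta].
\]
\end{defn}

If the maximal cones carry the orientation of $\R^d$, then $\ker\partial_d$
consists of the tuples which agree across common facets. Since $\Sigma$ is
hereditary, this gives $H_d(\CC)=C^0(\Sigma)$. For the rest of the section,
fix $j=d-i$ with $1\le j<d$, and set
\[
N_j=\coker\partial_{j+1}, \quad\mbox{so that}\quad H_j(\CC)\subseteq N_j.
\]

\begin{lem}\label{ann}
Let $\beta\in\Sigma_j^0$. Choose a cone $\alpha \in \Sigma$ having $\beta$ as
a facet, and let $\beta_1,\ldots,\beta_m$ be its other facets. Then each
$P_k=I_\beta+I_{\beta_k}$ is a linear prime of codimension $d-j+1$, and
$P_1\cdots P_m$ annihilates the class of $[\beta]$ in $N_j$.
\end{lem}
\begin{proof}
Distinct facets of $\alpha$ span distinct hyperplanes in $\overline\alpha$, so
$P_k$ is the ideal of a subspace $\overline\beta\cap\overline{\beta_k}$ of
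dimension $j-1$. For $f\in I_{\beta_1}\cdots I_{\beta_m}$ we have
\[
\partial_{j+1}(f[\alpha])=\pm f[\beta],
\]
since $f$ kills all the other terms. So the class of $[\beta]$ is annihilated
by $I_\beta+I_{\beta_1}\cdots I_{\beta_m}$, and this ideal contains
$P_1\cdots P_m$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
A prime $P$ in the support of $H_j(\CC)$ is in the support of $N_j$, so it
contains the annihilator of one of the generators $[\beta]$. By
Lemma~\ref{ann}, $P$ contains a linear prime $P_k$ of codimension $i+1$. Hence
$P$ has codimension at least $i+1$, and in case of equality $P=P_k$.
\end{proof}

This completes the proof of Theorem 1. We next determine which linear primes
occur. Fix a rational subspace $\xi$ of dimension $j-1$, with ideal $I_\xi$.
As in \cite{s}, we use the following consequence of convexity:
\begin{equation}\label{two}
\mbox{a $(j+1)$--cone $\alpha$ has at most two facets whose span contains
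$\xi$.}
\end{equation}
Indeed, such facets project to distinct one-dimensional faces of the image of
$\alpha$ in the plane $\overline\alpha/\xi$, and a convex cone in a plane has
at most two of these.

\begin{defn}\label{graph}
The vertices of Schenck's graph $G_\xi$ are the $\beta\in\Sigma^0_j$ with
$\xi\subseteq\overline\beta$. Two vertices are adjacent if they are facets of
the same cone. Call a vertex {\em grounded} if it is the only vertex among the
facets of some cone, and call a component of $G_\xi$ {\em closed} if it has no
grounded vertex.
\end{defn}

Suppose $\gamma\in\Sigma_{j-1}^0$ spans $\xi$. Then the $j$--cones containing
$\gamma$ form a closed component $\Delta_\gamma$. To see this, note that a
$(j+1)$--cone containing $\gamma$ has exactly two facets containing $\gamma$.
So no vertex of $\Delta_\gamma$ is grounded, and by \eqref{two} no edge leaves
$\Delta_\gamma$. Since $\gamma$ is interior, the cones containing it project
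to a complete fan in $\R^d/\xi \simeq \R^{i+1}$. Thus $\Delta_\gamma$ is the
$1$--skeleton of a cell decomposition of an $i$--sphere, and is connected.
Different $\gamma$ give different components, because $\gamma=\beta\cap\xi$
for every $\beta\in\Delta_\gamma$.

\begin{thm}[{\cite[Theorem 2.6]{s}}]\label{primes}
Let $a_\xi$ be the number of closed components of $G_\xi$ which are not of the
form $\Delta_\gamma$, and let $K$ be the residue field of $P=I_\xi$. Then
$H_j(\CC)_P\simeq K^{a_\xi}$. In particular, $I_\xi$ is associated to
$H_j(\CC)$ iff $a_\xi>0$.
\end{thm}
\begin{proof}
By \eqref{two}, at most one of the factors $P_k$ in Lemma~\ref{ann} equals
$P$. The others become the unit ideal in $S_P$. Hence $P$ annihilates
$(N_j)_P$, and
\[
(N_j)_P=N_j\otimes_S K=\coker(\partial_{j+1}\otimes K).
\]
This vector space has one generator for each vertex of $G_\xi$. Its relations
are $[\beta]=0$ for each grounded vertex, and $[\beta]=\pm[\beta']$ for each
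edge.

To fix the signs, choose an ordered basis ${\bf b}$ of $\xi$. For each vertex
$\beta$, pick $u_\beta\in\beta\setminus\xi$ and orient $\beta$ by
$({\bf b},u_\beta)$. If vertices $\beta \ne \beta'$ are facets of $\alpha$,
then $u_{\beta'}$ points from $\beta$ into $\alpha$, and $u_\beta$ points from
$\beta'$ into $\alpha$. The bases $({\bf b},u_\beta,u_{\beta'})$ and
$({\bf b},u_{\beta'},u_\beta)$ have opposite orientations, so
$\epsilon(\alpha,\beta)=-\epsilon(\alpha,\beta')$ and the relation is
$[\beta]=[\beta']$. Therefore $\dim_K(N_j)_P$ is the number of closed
components.

Now localize the exact sequence
\[
0\longrightarrow H_j(\CC)\longrightarrow N_j\longrightarrow \CC_{j-1}
\longrightarrow N_{j-1}\longrightarrow 0,
\]
where $N_0=\CC_0=0$. By Lemma~\ref{ann}, $N_{j-1}$ is supported in codimension
at least $i+2$, so it vanishes at $P$. The module $(\CC_{j-1})_P$ is a sum of
one copy of $K$ for each $\gamma\in\Sigma^0_{j-1}$ spanning $\xi$. Subtracting
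dimensions gives $H_j(\CC)_P\simeq K^{a_\xi}$. If this is nonzero, then $P$ is
minimal in the support by Theorem 1, and so is associated.
\end{proof}

\begin{rmk}
In \cite{s}, the condition on a component is phrased as having no vertex of
valence one. The proof there takes this to mean that the component contributes
no column with a single nonzero entry to the localized boundary map, which is
our condition of being closed. It has to be read in this way: if $j\ge2$ and
$\xi$ is a general hyperplane in $\overline\beta$, then $\beta$ has valence
zero, but $I_\xi$ is not an associated prime.
\end{rmk}

\begin{exm}\label{exm:second}
In Example~\ref{exm:first}, $G_\xi$ is a triangle on the walls
$\cone\{\e_k,v_k\}$. A maximal cone containing one of these walls contains
two, so the triangle is closed. No ray of $\Sigma$ spans $\xi$, and hence
$a_\xi=1$.
\end{exm}

\section{Depth of the cycles}\label{sec:three}
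Depth is taken with respect to $\langle x_1,\ldots,x_d\rangle$, and the zero
module has infinite depth. We need two facts about finitely generated graded
$S$--modules \cite[Proposition 1.2.9, Theorem 1.3.3 and \S1.5]{bh}. First, if
$0\to M'\to M\to M''\to0$ is exact, then
\begin{equation}\label{depth}
\depth M'\ge\min\{\depth M,\ \depth M''+1\}.
\end{equation}
Second, a module of depth at least $d$ is free, by the Auslander-Buchsbaum
formula.

\begin{proof}[Proof of Theorem 2]
The hypothesis gives $\depth H_j(\CC)\ge j-1$ for $j<d$. Each summand of
$\CC_j$ is a polynomial ring in $j$ variables, so $\depth\CC_j\ge j$. Put
$Z_j=\ker\partial_j$ and $B_j=\im\partial_{j+1}$. We claim that
$\depth Z_j\ge j$ for $1 \le j\le d$. This holds for $Z_1=\CC_1$. If it holds
for some $j<d$, then applying \eqref{depth} to
\[
0\to B_j\to Z_j\to H_j(\CC)\to 0
\quad\mbox{and}\quad
0\to Z_{j+1}\to \CC_{j+1}\to B_j\to 0
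\]
gives first $\depth B_j\ge j$ and then $\depth Z_{j+1}\ge j+1$. So
$Z_d=C^0(\Sigma)$ has depth at least $d$, and is free.
\end{proof}

\section{The two fans of type A}\label{sec:four}
Let $\e_1,\ldots,\e_n$ be the standard basis of $\R^n$. It is convenient to
put $\e_0=-(\e_1+\cdots+\e_n)$ and $x_0=0$. Then for $0\le k<l\le n$, the
vectors $\e_m$ with $m\ne k,l$ span the hyperplane $x_k=x_l$.

\begin{defn}[\cite{s}]
The maximal cones of $P_1(\An)$ are $\sigma_k=\cone\{\e_m \mid m\ne k\}$, for
$0\le k\le n$. For $n\ge3$, set $v_m=(n+1)\e_m+\e_0$. The maximal cones of
$P_2(\An)$ are $a_0=\sigma_0$ and
$a_k=\cone\{\e_m,v_m\mid m\ne 0,k\}$, for $1\le k\le n$.
\end{defn}

Theorem 3 comes down to a description of the graded module
\[
M=\{(f_0,\ldots,f_n)\in S^{n+1}\mid x_k-x_l \mbox{ divides } f_k-f_l
\mbox{ for all } k<l\}.
\]
The link between such tuples and vector fields appears in matrix form in
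\cite{s}, and for all graphic arrangements in \cite{d2}. The basis below is
the classical one from Newton interpolation, familiar in the equivariant
cohomology of $\p^n$; see \cite{t} for a survey of that setting. It takes the
place of Terao's theorem on reflection arrangements.

\begin{proof}[Proof of Theorem 3]
Let $k<l$. The cone $\sigma_k\cap\sigma_l$ spans the hyperplane $x_k=x_l$.
Since $a_m\subseteq\sigma_m$ for all $m$, the cone $a_k\cap a_l$ lies in this
hyperplane. It contains $\e_m$ for every $m\ne0,k,l$. If $k \ne 0$, it also
contains $v_m$ for these $m$, and there is at least one such $m$ because
$n\ge3$, so its span contains $\e_0$. In either case $a_k\cap a_l$ spans the
hyperplane. Therefore
\[
C^0(P_1(\An))=M=C^0(P_2(\An)).
\]

A vector field $\sum g_k\,\partial/\partial y_k$ lies in $D(\An)$ iff
$y_k-y_l=x_k-x_l$ divides $g_k-g_l$ for all $k<l$. In $R=S[y_0]$ this can be
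tested on the coefficient of each power of $y_0$. Hence
$D(\An)\simeq M\otimes_S R$, and $D(\An)/y_0D(\An)\simeq M$.

Finally, for $0\le k\le n$ put
\[
q_k(t)=\prod_{0 \le m<k}(t-x_m),\qquad
\theta_k=(q_k(x_0),\ldots,q_k(x_n))\in M.
\]
The element $\theta_k$ has degree $k$, and its first nonzero entry is
$q_k(x_k)$, in position $k$. So the $\theta_k$ are independent over $S$. If
$f\in M$ has $f_m=0$ for all $m<k$, then $f_k$ is divisible by the pairwise
coprime forms $x_k-x_m$ with $m<k$, and hence by $q_k(x_k)$. Subtracting a
multiple of $\theta_k$ then clears position $k$ as well. Doing this for
$k=0,\ldots,n$ shows that $\theta_0,\ldots,\theta_n$ is a basis of $M$.
\end{proof}

\begin{rmk}
The restriction $n\ge3$ on the second family is implicit in \cite{s}, and is
necessary. For $n=2$ the cones $a_1$ and $a_2$ meet only at the origin, and
the module of piecewise polynomials is $S\oplus S(-1)^2$.
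\end{rmk}

\end{document}
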